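\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}

\title{Kobayashi hyperbolic Riemannian manifolds without nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a closed Kobayashi hyperbolic Riemannian $4$-manifold whose universal cover is not homeomorphic to $\R^4$. We also construct, in every dimension $n\ge4$, a closed Kobayashi hyperbolic manifold that is not homotopy equivalent to any complete manifold of nonpositive curvature. Neither phenomenon occurs in lower dimension. The main tool is a Picard type theorem for $2$-complexes, which we transfer to their smooth thickenings.
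\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold is Kobayashi hyperbolic when its conformal harmonic discs obey locally uniform derivative bounds. M.~Gromov \cite{Gr2} proposed this real counterpart of the complex theory. It was developed for domains in $\R^n$ by F.~Forstneri\v c and D.~Kalaj \cite{Fo-Ka} and by B.~Drinovec Drnov\v sek and F.~Forstneri\v c \cite{Dr-Fo}, and for arbitrary metrics by H.~Gaussier and A.~Sukhov \cite{Ga-Su1,Ga-Su2}; see also K.~Poirot \cite{Po}. The two basic sources of hyperbolicity in this theory are negative sectional curvature and minimal plurisubharmonic (MPSH) functions. The last section of \cite{Ga-Su2} calls for a further study of which manifolds are hyperbolic.

Closed hyperbolic manifolds resemble negatively curved ones. By the existence theory of minimal surfaces \cite{Sa-Uh1,Sa-Uh2,Sc-Ya}, they are aspherical and their fundamental groups contain no $\mathbb Z^2$. The connection with word hyperbolic groups goes back to Gromov \cite{Gr1}. This leads to two questions. Does a closed Kobayashi hyperbolic manifold always admit a metric of negative curvature? Does it at least satisfy the conclusion of the Cartan--Hadamard theorem? For complex manifolds, J.-P.~Demailly \cite{De} answered the analogue of the first question in the negative. We know of no earlier closed Riemannian counterexample.

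The present paper answers both questions in the negative. \emph{There is a closed Kobayashi hyperbolic $4$-manifold whose universal cover is not homeomorphic to $\R^4$} (Theorem~\ref{Exotic}). This cover carries no strictly MPSH function, so its hyperbolicity comes from neither of the two sources above. Moreover, \emph{in every dimension $n\ge4$ there is a closed Kobayashi hyperbolic manifold whose fundamental group does not embed in that of any complete nonpositively curved manifold} (Theorem~\ref{NoNPC}). Thus hyperbolicity implies the existence of a negatively curved metric exactly in dimensions two and three (Corollary~\ref{Sharp}).

In Section~3 we prove, by the covering method of L.~Ahlfors \cite{Ah}, that a $2$-complex satisfying a strict form of S.~Gersten's weight test \cite{Ge} contains no entire holomorphic curve. It is essential that the weights may be negative. In Section~4 we thicken such a complex to a hyperbolic manifold with strictly convex boundary. In Section~5 we embed this manifold in a closed hyperbolic one, using the Riemannian hyperbolization of P.~Ontaneda \cite{On}. Section~6 applies these results to two explicit complexes. The topological scheme of Theorem~\ref{Exotic}, in which a cone point is replaced by a contractible manifold, comes from M.~Davis \cite{Da} and M.~Davis and T.~Januszkiewicz \cite{Da-Ja}. What is new is a smooth metric without entire minimal surfaces on such a manifold.

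\section{Preliminaries}

Manifolds and metrics are smooth, and manifolds are connected. We denote by $\D$ the unit disc, by $z=\xi+i\eta$ the coordinate of $\C$, and by $D(z,r)$ the disc of center $z$ and radius $r$.

\subsection{Conformal harmonic maps and entire curves}

A map $u$ is conformal if $|u_\xi|=|u_\eta|$ and $u_\xi\perp u_\eta$. The Kobayashi--Royden pseudometric $F_M(p,v)$ is the infimum of the numbers $1/r$, $r>0$, for which some conformal harmonic map $u:\D\to M$ satisfies $u(0)=p$ and $u_\xi(0)=rv$. A closed manifold is \emph{Kobayashi hyperbolic} if $F_M(p,v)\ge c|v|$ for some $c>0$. As in \cite{Dr-Fo}, we allow branch points. Using only immersions, as in \cite{Ga-Su1,Ga-Su2}, can only increase $F_M$, so our examples are hyperbolic in both senses.

An \emph{entire curve} is a nonconstant conformal harmonic map defined on $\C$. The following lemma is the usual argument of R.~Brody \cite{Br}.

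\begin{lemma}\label{Brody}
A closed Riemannian manifold is Kobayashi hyperbolic if and only if it contains no entire curve. On a compact manifold, possibly with boundary, the metrics without entire curves form a $C^\infty$-open set.
\end{lemma}

\begin{proof}
The pseudometric vanishes along an entire curve. Conversely, let $g_j\to g$, and let $u_j$ be conformal harmonic discs for $g_j$ with $|du_j(0)|\to\infty$. Brody's reparametrization gives maps $v_j$, on discs exhausting $\C$, with $|dv_j|\le2$ and $|dv_j(0)|=1$. By elliptic estimates a subsequence converges smoothly on compact sets to an entire curve for $g$. Both assertions follow.
\end{proof}

\subsection{MPSH functions}

A continuous function $\phi$ is \emph{MPSH} if $\phi\circ u$ is subharmonic for every conformal harmonic disc $u$. If $\phi$ is $C^2$ and $P$ is the tangent plane of $u$, then
\[
\Delta(\phi\circ u)=|u_\xi|^2\,\tr_P\Hess\phi .
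\]
So $\phi$ is MPSH if these traces are nonnegative for all $2$-planes $P$. It is \emph{strictly} MPSH if they are all positive. Continuous convex functions are MPSH, and so is the maximum of two MPSH functions. By Liouville's theorem, a bounded MPSH function is constant along every entire curve.

A cooriented hypersurface is convex if its second fundamental form $\mathrm{II}$ is nonnegative, and strictly convex if $\mathrm{II}$ is positive definite. It is \emph{strictly $2$-convex} if $\mathrm{II}$ has positive trace on every tangent $2$-plane. If $\tau$ has no critical point and its level sets are strictly $2$-convex, then $e^{A\tau}$ is strictly MPSH on a given compact set for all large $A$. Under the conformal change $e^{2\lambda}g$, the second fundamental form with respect to a unit normal $\mathbf n$ becomes
\begin{equation}\label{conf}
e^{\lambda}\bigl(\mathrm{II}+d\lambda(\mathbf n)\,g\bigr).
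\end{equation}

The next lemma makes an MPSH function constant near a puncture. It will allow us to change both the metric and the topology there.

\begin{lemma}\label{Trunc}
Suppose that $\phi$ and the first coordinate $t$ are MPSH for some metric on $[-R,0]\times N$, and that $|\phi-c|<\eps/3$ for $t\le-R/4$, where $c$ is a constant. Put $\psi=\phi+\eps(1+2t/R)$. The function equal to $\psi$ for $t\ge-R/4$ and to $\max(\psi,c)$ for $t\le-R/4$ is MPSH. It differs from $\phi$ by at most $\eps$, and it equals $c$ near $t=-R$.
\end{lemma}

\begin{proof}
We have $\psi>c$ at $t=-R/4$ and $\psi<c$ at $t=-R$.
\end{proof}

\section{A Picard theorem for weighted complexes}

Let $T$ be the closed upper half of the Riemann sphere, regarded as a triangle with vertices $0,1,\infty$. A \emph{triangle complex} $K$ is a connected space obtained from finitely many copies of $T$ by identifying corresponding sides through the identity map, so that every edge lies in at least two triangles. There is a natural folding map $\sigma:K\to T$. The link $L_v$ of a vertex $v$ is a connected graph without loops or leaves, whose edges are the corners of the triangles at $v$. A path in a graph is \emph{reduced} if it never backtracks. For closed paths this is understood cyclically.

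\begin{definition}
The complex $K$ passes the strict weight test if real weights, possibly negative, can be assigned to its corners so that:
\begin{itemize}
\item[(i)] every nonempty reduced closed path in a link has total weight at least $2$;
\item[(ii)] the three weights of every triangle have sum less than $1$.
\end{itemize}
\end{definition}

\begin{definition}\label{HolDef}
A continuous map $f:\C\to K$ is holomorphic if there is a meromorphic function $\Phi$ such that $\sigma(f(z))\in\{\Phi(z),\overline{\Phi(z)}\}$ for all $z$, and $f$ is injective near every point $z$ with $\Phi(z)\in\R\setminus\{0,1\}$ and $\Phi'(z)\ne0$.
\end{definition}

\begin{thm}\label{Picard}
If $K$ passes the strict weight test, then every holomorphic map $f:\C\to K$ is constant.
\end{thm}

We pull back a graph and count its vertices, as in J.~Duval's treatment \cite{Du} of Ahlfors' theory.

\begin{proof}
Assume that $\Phi$ is not constant, and choose $\eps>0$ such that every triangle has weight at most $1-\eps$. If a reduced path in a link repeats an oriented edge, we can delete a reduced closed subpath from it. The path stays reduced and its weight decreases. Hence all reduced paths in links have weight at least $-C_0$, for some constant $C_0\ge0$.

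\medskip
{\bf Step 1. A linear isoperimetric inequality.}
Let $\Theta$ be the union of the circle $|w-1/2|=1$ and its vertical diameter, and put $\Theta_a=\Theta+a$ for $a\in D(0,1/4)$. This graph has two vertices. Each of its three edges crosses $\partial T$ once, through a different side, and each of its three faces contains one vertex of $T$.

Fix $r>0$. For almost every $a$, the set $G=\Phi^{-1}(\Theta_a)\cap\overline{D(0,r)}$ contains no critical point of $\Phi$ and is a finite plane graph, with $V(a)$ trivalent interior vertices and $b(a)$ leaves on the circle $|z|=r$. We claim that
\begin{equation}\label{isop}
\eps V(a)\le(3+C_0)\,b(a).
\end{equation}

The Euler characteristic of $G$ is $(b-V)/2$. A thin neighborhood of $G$ is a planar surface, so it has $m\ge(V-b)/2$ boundary curves. The three angles of $G$ at a trivalent vertex $z$ correspond to the three faces of $\Theta_a$, hence to the three corners of the triangle containing $f(z)$. Give them the weights of these corners. The total weight is at most $(1-\eps)V$.

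Along an edge of $G$ joining two trivalent vertices, $f$ passes from one triangle into a \emph{different} one, by local injectivity. Therefore the successive angles met by a boundary curve, as long as it meets no leaf, form a reduced path in a link. At least $m-b$ boundary curves meet no leaf, and each has weight at least $2$. The leaves cut the other curves into $b$ arcs, each of weight at least $-C_0$. Thus
\[
(1-\eps)V\ge2(m-b)-C_0b\ge V-(3+C_0)b,
\]
which is \eqref{isop}.

\medskip
{\bf Step 2. Length and area.}
Let $A(r)$ be the spherical area of $\Phi|_{D(0,r)}$ and $L(r)$ the spherical length of $\Phi|_{\partial D(0,r)}$, with multiplicities. Below, $C$ denotes constants independent of $r$. The area formula for the map $(z,w)\mapsto\Phi(z)-w$ on $\partial D(0,r)\times\Theta$ gives $\int b(a)\,da\le CL(r)$.

Choose a smooth nonnegative $2$-form $\omega$, supported in $D(1/2+i,1/4)$, with the same integral as the spherical area form. Integrating \eqref{isop} in $a$ gives $\int_{D(0,r)}\Phi^*\omega\le CL(r)$. The two forms differ by an exact form, so Stokes' theorem yields $A(r)\le CL(r)$. Since $L(r)^2\le2\pi rA'(r)$, we obtain $1/r\le CA'(r)/A(r)^2$. The right side is integrable on $[1,\infty)$ and the left side is not.

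Hence $\Phi$ is constant. So is $f$, since $\sigma$ has finite fibers.
\end{proof}

\section{Hyperbolicity of strictly convex thickenings}

We now transfer Theorem~\ref{Picard} to smooth manifolds.

\begin{thm}\label{Thick}
Let $K$ be a triangle complex passing the strict weight test, and let $n\ge4$. There is a compact Riemannian $n$-manifold $W$, with strictly convex boundary and without entire curves, which is homotopy equivalent to $K$ and is built from handles of index at most $2$. If $n=4$, we can arrange that $\pi_1(\partial W)$ is infinite.
\end{thm}

\begin{proof}
We construct manifolds $W_\delta$ that become thin as $\delta\to0$, and show that entire curves in them would converge to a nonconstant holomorphic map into $K$.

\medskip
{\bf Step 1. Thickening away from the vertices.}
For $k\ge2$, take $k$ half-planes $\{(s,y):s\ge0\}$ in cyclic order. Glue the ray $\{s=0,\ y\ge0\}$ of each to the ray $\{s=0,\ y\le0\}$ of the next by $y\mapsto-y$. The result is the flat cone $dr^2+(kr/2)^2d\vartheta^2$ of angle $k\pi$. For $r\le1/4$, replace $kr/2$ by a smooth convex function with slope one near its zero, which may lie at a negative value of $r$. This gives a smooth, complete, simply connected, oriented surface $H_k$ of nonpositive curvature. We transport $s$ and $|y|$ to the modified disc by a radial homeomorphism. Outside this disc, the distance $d_0$ to the center is $\sqrt{s^2+y^2}$ plus a constant. We write $\delta H_k$ for this surface with all lengths, including $s,y,d_0$, multiplied by $\delta$.

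The subset $\{|y|\le10\}$ of $10H_3$ is conformally a closed disc with three boundary punctures. We use it to put a conformal metric on $T\setminus\{0,1,\infty\}$, and hence on $K^*=K\setminus\{\text{vertices}\}$. Each side of $T$ has a flat collar $\R\times[0,5)$, with coordinates $(x,s)$ such that $x+is$ is holomorphic. An edge of $K$ lying in $k$ triangles thus has a neighborhood $\R\times S_k$, where $S_k$ is a star with $k$ legs of length $5$. Each vertex $v$ has a punctured neighborhood $(-\infty,2]\times L_v$, with first coordinate $t$, in which the edges of $L_v$ have length $20$.

For small $\delta$ we form a Riemannian $3$-manifold $Q_\delta$ from the following products:
\begin{itemize}
\item for each triangle, the complement of its vertices and of its collars $\{s\le\delta\}$, multiplied by the interval $\{|y|<2\delta\}$;
\item for each edge lying in $k$ triangles, the subset $\{s<5,\ |y|<2\delta\}$ of $\R\times\delta H_k$.
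\end{itemize}
Assign the $k$ half-planes to the $k$ triangles, and glue over $\delta<s<5$ by the coordinates $(x,s,y)$. The gluings are orientation preserving isometries. Let $\gamma$ be a smooth convex function with $\gamma=0$ on $[0,3/4]$ and $\gamma(1)=1$, and set
\[
Z_\delta=\bigl\{\gamma(|y|/\delta)+|y'|^2/\delta^2\le1\bigr\}\subset Q_\delta\times\R^{n-3},
\]
where $y'$ is the coordinate of $\R^{n-3}$. The defining function is smooth and convex, so $Z_\delta$ has smooth convex boundary. Forgetting $y$ and $y'$ gives a continuous projection $\pi:Z_\delta\to K^*$.

Over the punctured neighborhood of $v$, the manifold $Z_\delta$ is a Riemannian product $(-\infty,2]\times N_v$. Here $(N_v,h)$ is an orientable $(n-1)$-dimensional handlebody with core $L_v$, with nonpositive curvature and convex boundary. The projection $N_v\to L_v$ changes distances by $O(\delta)$, and every noncontractible loop in $N_v$ has length more than $30$.

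\medskip
{\bf Step 2. An auxiliary function on $N_v$.}
On $H_k$, extend $y^2$ smoothly from $\{r\ge1/2\}$ to the whole surface. Add the strictly convex function $A\sqrt{1+d_0^2}$, with $A$ so large that the Hessian of the sum is at least twice the metric on $\{r\le1/2\}$. Transfer the sum to $\delta H_k$ and multiply it by $\delta^2$. Outside the central disc the result is $y^2+A\delta\sqrt{\delta^2+d_0^2}$. Cut off the second term between $s=1$ and $s=2$, where its $C^2$ norm is $O(\delta)$, and add $|y'|^2$.

We obtain a smooth function $\nu$ on $N_v$ with $|\nu|+|d\nu|=O(\delta)$ and with positive outward normal derivative on $\partial N_v$. At each point there is a unit covector $\omega$ such that $\Hess\nu\ge2(h-\omega^2)-O(\delta)h$; outside the central discs take $\omega=ds$.

A tangent $2$-plane $P$ of $\R\times N_v$ has an orthonormal basis
\begin{equation}\label{basis}
\cos a\,\partial_t+\sin a\,e_1,\quad e_2,
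\end{equation}
with $e_1,e_2$ orthonormal and tangent to $N_v$. Since $\tr_Ph=1+\sin^2a$ and $\tr_P\omega^2\le1$,
\begin{equation}\label{nu}
\tr_P\Hess\nu\ge2\sin^2a-O(\delta).
\end{equation}
Planes tangent to a level set of $t+\nu$ have $\cos a=O(\delta)$. These level sets are therefore strictly $2$-convex.

\medskip
{\bf Step 3. Filling in the vertices.}
Put $\ell=1/\delta$, and choose \emph{any} smooth embedding $N_v\subset S^{n-1}$. Embeddings exist because $n-1\ge3$. Extend $h$ and $\nu$ to the sphere, with $|\nu|<1/2$. Choose a function $\rho$ with $N_v=\{\rho\le0\}$ and $\langle\nabla\rho,\nabla\nu\rangle>0$ on $\{0\le\rho\le\rho_0\}$, for some $\rho_0>0$. Choose a smooth function $\mu(t)$ which vanishes for $t\ge-\ell-2$, is strictly decreasing for $t<-\ell-2$, exceeds $\max\rho$ at $t=-\ell-3$, and satisfies $|\mu'|>\max|\langle\nabla\rho,\nabla\nu\rangle|$ wherever $\rho_0\le\mu\le\max\rho$.

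Identify $\R^n\setminus\{0\}$ with $\R\times S^{n-1}$ by $(t,\theta)\mapsto e^t\theta$, and consider the star-shaped set
\[
\Omega_v=\{0\}\cup\{t\le2,\ \rho(\theta)\le\mu(t)\}.
\]
It coincides with the end of $Z_\delta$ for $t\ge-\ell-2$. Replace each end of $Z_\delta$ by $\Omega_v$ and call the result $W_\delta$. It is homotopy equivalent to $K$, and it has one handle of index $0$, $1$ or $2$ for each vertex, edge or triangle.

Let $g_0$ be a metric on $\R^n$ equal to $dt^2+h$ for $t\ge-\ell-4$ and Euclidean near $0$. Put $\tau=t+\chi(t)\nu$, where the cutoff $\chi$ equals $1$ for $t\ge-\ell-4$, vanishes near $-\infty$, and satisfies $|\chi'|\le1$. Then $\partial_t\tau>0$. On the lateral boundary $\{\rho=\mu\}$ we have
\[
\langle\nabla(\rho-\mu),\nabla\tau\rangle=\langle\nabla\rho,\nabla\nu\rangle+|\mu'|>0 .
\]
So this boundary is smooth, and $\tau$ has positive outward normal derivative on it.

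Choose $\ell'>\ell+1$ such that $\tau=t$ and $g_0$ is Euclidean on $\{\tau\le-\ell'\}$. Give $\Omega_v$ the metric $e^{2\lambda(\tau)}g_0$, where $\lambda$ is nondecreasing, vanishes on $[-\ell,\infty)$, is constant near $-\infty$, and has very large derivative on $[-\ell',-\ell-1]$. By \eqref{conf}, the lateral boundary is convex and the level sets of $\tau$ are strictly $2$-convex. Indeed, on the compact set $\{-\ell'\le\tau\le-\ell-1\}$ this follows from the size of $\lambda'$. Elsewhere it already holds for $g_0$, and $\lambda'\ge0$ preserves it.

Thus $W_\delta$ has convex boundary. For large $A$ the function $e^{A\tau}$ is $C^2$ on $\Omega_v$ and strictly MPSH off the origin. Hence \emph{$\Omega_v$ contains no entire curve}.

We keep the projection $\pi$ over $t\ge-\ell+1$, where the metric is unchanged. We extend it continuously so that it maps the rest of $\Omega_v$ into the cone $\{t\le-\ell+1\}\cup\{v\}$.

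\medskip
{\bf Step 4. Construction of approximating MPSH functions.}
We use three kinds of open sets $U\subset K$, which we call charts:
\begin{itemize}
\item[(I)] coordinate discs, with coordinate $\zeta$, relatively compact in an open triangle;
\item[(II)] sets $J\times\{s<4\}\subset\R\times S_k$, with $J$ a bounded interval and coordinates $(x,\theta)$;
\item[(III)] sets $\{t<0\}\cup\{v\}$, with coordinates $(t,\theta)$.
\end{itemize}
A continuous function $\phi$ on a chart $U$ is \emph{admissible} if, for small $\delta$, there are MPSH functions $\phi_\delta$ on $\pi^{-1}(U)\subset W_\delta$ with $\sup|\phi_\delta-\phi\circ\pi|\to0$. Uniform limits of admissible functions are admissible.

\smallskip
\emph{In case {\rm(I)}, every smooth subharmonic function $\phi$ defined near $\overline U$ is admissible.} We may assume that $\Delta\phi>0$. For a $2$-plane $P$ put $b=\tr_P(dy^2+|dy'|^2)$. Project an orthonormal basis of $P$ to the triangle. The Gram matrix of the projected vectors differs from the identity by at most $b$, so $\tr_P\Hess\phi\ge\Delta\phi-Cb$. Therefore $\phi+C(y^2+|y'|^2)$ is strictly MPSH.

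\smallskip
\emph{In case {\rm(II)}, the functions}
\begin{equation}\label{edge}
\pm x,\qquad d(\theta,\theta_0),\qquad (x-x_0)^2+d(\theta,\theta_0)^2,\qquad s^2-x^2
\end{equation}
\emph{are admissible}, where $d$ is the distance of $S_k$ and $\theta_0\in S_k$. For the first three, replace $d$ by the distance of $\delta H_k$, which is convex and differs from $d$ by $O(\delta)$. For the last, use $d_0^2+|y'|^2-x^2$. Its Hessian has one eigenvalue $-2$, and the others are at least $2$.

\smallskip
\emph{In case {\rm(III)}, for $q=(t_0,\theta_0)$ with $-\infty\le t_0<0$, the squared cone distance}
\[
\phi_q=e^{2t}+e^{2t_0}+2e^{t+t_0}w(\theta),\qquad w(\theta)=-\cos\min\{d(\theta,\theta_0),\pi\},
\]
\emph{is admissible.} Define $\hat w$ and $\hat\phi_q$ by the same formulas, using the distance in $N_v$ from a point over $\theta_0$. By nonpositive curvature and the lower bound for noncontractible loops, $\hat w$ is $C^{1,1}$ and piecewise smooth, with $|\hat w|\le1$, $|d\hat w|\le1$ and $\Hess\hat w\ge-\hat w\,h$. In the basis \eqref{basis} this gives
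\[
\tr_P\Hess(e^t\hat w)\ge e^t\bigl(\hat w(\cos^2a-\sin^2a-1)-2|\sin a|\bigr)\ge-4e^t|\sin a| .
\]
Using \eqref{nu} and $t,t_0\le0$, we obtain
\[
\tr_P\Hess(\hat\phi_q+6\nu)\ge4e^{2t}\cos^2a-8e^t|\sin a|+12\sin^2a-O(\delta)\ge2e^{2t}-O(\delta).
\]
Given $\eps>0$, choose $R$ such that $|\hat\phi_q-e^{2t_0}|<\eps/4$ for $t\le-R/4$. For small $\delta$, the function $\hat\phi_q+6\nu$ is MPSH on $[-R,0]\times N_v$, where $t$ is affine. Apply Lemma~\ref{Trunc} with $c=e^{2t_0}$, and extend the result by $c$ over $\{t\le-R\}\cup\{0\}$. This MPSH function is within $2\eps$ of $\phi_q\circ\pi$, as required.

\smallskip
We record two consequences. First, every chart carries admissible functions $\phi_q$, $q\in U$, which are the squared distances to $q$ for a distance inducing its topology. Second, for small $\delta$, the preimage of a given chart contains no entire curve. In cases (I) and (II) it carries a bounded strictly MPSH function, namely $|\zeta|^2+C(y^2+|y'|^2)$ or $x^2+d_0^2+|y'|^2$. Case (III) was settled in Step~3.

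\medskip
{\bf Step 5. A normal family argument.}
Let $\delta_j\to0$.

\smallskip
\noindent{\bf Claim.} \emph{Let $u_j:\D\to W_{\delta_j}$ be conformal harmonic. If the maps $f_j=\pi\circ u_j$ take values in a fixed compact subset $E$ of a chart, then a subsequence of $(f_j)$ converges locally uniformly.}

\smallskip
Each $\phi_q\circ f_j$ differs by $o(1)$ from a subharmonic function, and these functions are uniformly bounded. After extraction, $\phi_q\circ f_j$ converges in $L^1_{\rm loc}$ to a subharmonic function $\psi_q$, for every $q$ in a countable dense subset of $E$.

Fix $z_0\in\D$ and $\eps>0$. Choose $q_1,\dots,q_m$ in this subset with $\min_i\phi_{q_i}<\eps$ on $E$. Then $\min_i\psi_{q_i}\le\eps$ almost everywhere. Every point is a Lebesgue point of a bounded subharmonic function, so $\psi_{q_i}(z_0)\le\eps$ for some $i$. By upper semicontinuity and Hartogs' lemma, $\phi_{q_i}\circ f_j<2\eps$ on a fixed neighborhood of $z_0$ for all large $j$. Thus the subsequence is equicontinuous, and the Claim follows from Ascoli's theorem.

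\smallskip
Suppose now that each $W_{\delta_j}$ contains an entire curve $u_j$, and put $f_j=\pi\circ u_j$. We rescale in the manner of L.~Zalcman \cite{Za}. Fix a distance on $K$, finitely many compact subsets of charts, and $\eps_0>0$ such that every set of diameter at most $\eps_0$ lies in one of them. By Step~4, $\diam f_j(\C)>\eps_0$ for large $j$. Hence
\[
r_j(z)=\sup\{r:\diam f_j(D(z,r))\le\eps_0\}
\]
is finite, positive and $1$-Lipschitz.

There is a point $z_j$ such that $r_j\ge r_j(z_j)/2$ on $D(z_j,jr_j(z_j))$. Otherwise, moving repeatedly to a point where this fails would produce a convergent sequence along which $r_j$ tends to zero. After an affine change of variable, $z_j=0$ and $r_j(0)=1$. The Claim then applies, after extraction, on every disc of radius $1/2$. A diagonal subsequence of $(f_j)$ converges locally uniformly to a map $f:\C\to K$ with $\diam f(\overline\D)=\eps_0$. Thus $f$ is not constant, and $\phi\circ f$ is subharmonic on $f^{-1}(U)$ whenever $\phi$ is admissible on $U$.

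\medskip
{\bf Step 6. The limit is holomorphic.}
In a chart of type (I), both $\zeta\circ f$ and its square are harmonic. Hence $f$ is holomorphic or antiholomorphic on each component of the preimage of an open triangle.

Consider a disc that $f$ maps into a chart of type (II), and regard $x$ and $s$ as functions on it. By \eqref{edge}, $x$ is harmonic. Let $G=x+ix^*$ be holomorphic. On each component of $\{s>0\}$ we have $s=\pm(x^*-c)$ for some constant $c$. If $G$ is constant, then $s$ is constant by continuity, and so is $f$.

Suppose that $G$ is not constant. Let $z_0$ be a point with $s(z_0)=0$ and $G'(z_0)\ne0$. Use $(x,x^*)$ as coordinates on a small rectangle centered at $z_0$, with $x^*(z_0)=0$. Since $s$ vanishes on the relative boundary of each component of $\{s>0\}$, such a component is a full subrectangle $\{\pm(x^*-c)>0\}$. The set $\{s=0\}$ has empty interior, because $s^2-x^2$ is subharmonic. Therefore $s=|x^*|$.

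The two halves of the rectangle are mapped to different triangles. Otherwise, for $\theta_0$ far out on the common leg, we would have $d(\theta,\theta_0)={\rm const}-|x^*|$, which is not subharmonic. So $f$ is injective near $z_0$.

These descriptions also show that the set of points near which $f$ is constant is open and closed in $f^{-1}(K^*)$. It is empty, since a component of $f^{-1}(K^*)$ on which $f$ is constant would be closed in $\C$.

Define $\Phi=\overline{\sigma\circ f}$ on the antiholomorphic components, and $\Phi=\sigma\circ f$ elsewhere. This map to the Riemann sphere is continuous. Near a point $z_0$ as above, it is the composition of $G$ with the Schwarz reflection of the collar chart of $T$, so it is holomorphic. The zeros of $G'$ are isolated and hence removable. Thus $\Phi$ is holomorphic outside $\Phi^{-1}\{0,1,\infty\}$, and it is meromorphic on $\C$ by Rad\'o's theorem. Consequently $f$ is holomorphic in the sense of Definition~\ref{HolDef}, which contradicts Theorem~\ref{Picard}.

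We conclude that $W=W_\delta$ has no entire curve for small $\delta$. By \eqref{conf}, an arbitrarily small conformal change makes its boundary strictly convex. By Lemma~\ref{Brody}, this creates no entire curve.

\medskip
{\bf Step 7. The boundary in dimension four.}
Let $n=4$. A handlebody of any genus $g\ge1$ embeds in $S^3$ so that its boundary is $\pi_1$-injective in its exterior. For $g=1$ take a nontrivial knot. For $g\ge2$, Myers' theorem \cite{My} provides $g-1$ disjoint proper arcs in a solid torus whose exterior has incompressible boundary. Add their neighborhoods to the complementary solid torus in $S^3$.

Use such embeddings of the $N_v$ in Step~3, and let $E_v$ be their exteriors. Then $\partial W$ is obtained by gluing the $E_v$, along the surfaces $\partial N_v$, to
\[
Y=\partial Z_\delta\setminus\{t<-\ell-2\}.
\]

The manifold $Y$ is a graph of spaces. It has a piece $(\text{disc})\times S^1$ for each triangle, and a piece $(\text{interval})\times(\text{sphere with $k$ holes})$ for each edge lying in $k$ triangles. The pieces are glued along annuli, which are $\pi_1$-injective because $k\ge2$. The surface $\partial N_v$ corresponds to the subgraph formed by the triangles and edges containing $v$, with the same vertex and edge groups. It is therefore $\pi_1$-injective in $Y$.

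All the surfaces $\partial N_v$ are thus $\pi_1$-injective on both sides, and their infinite fundamental groups embed in $\pi_1(\partial W)$.
\end{proof}

\section{Embedding in closed hyperbolic manifolds}

We denote by $\Wh$ the Whitehead group.

\begin{thm}\label{Close}
Let $W$ be a compact Riemannian manifold of dimension $n\ge4$, without entire curves, whose boundary $\Sigma$ is connected and strictly convex. If $n\ge6$, assume that $\Wh(\pi_1\Sigma)=0$. Then $W$ embeds isometrically in a closed Kobayashi hyperbolic $n$-manifold $M$.

Moreover, $W$ lifts to a covering $\widehat M$ of $M$ that admits a retraction onto $W$ mapping $\widehat M\setminus W$ into $\Sigma$. If $W$ is contractible, so is $\widehat M$.
\end{thm}

We use Ontaneda's smoothing of the strict hyperbolization of R.~Charney and M.~Davis \cite{Ch-Da}, in its version for manifolds with a point singularity.

\medskip
\noindent{\bf Theorem (Ontaneda \cite[Section 11]{On}).}
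{\sl Let $(\Sigma,h)$ be a closed Riemannian manifold that bounds a compact smooth manifold. If $\dim\Sigma\ge5$, assume that $\Wh(\pi_1\Sigma)=0$. For arbitrarily large $c$ there is a compact manifold $V$ of negative sectional curvature, with boundary $\Sigma$, having a boundary collar isometric to $([c,c+1)\times\Sigma,\ dr^2+e^{2r}h)$.}

\medskip
This is the compact piece constructed in the proof of Theorem~A of \cite{On}, before a cusp is attached to it. Apart from the Whitehead condition, almost flatness is needed there only to build the cusp; see I.~Belegradek \cite[Section 1]{Be}.

\begin{proof}[Proof of Theorem~\ref{Close}]
{\bf Step 1. A negatively curved space with one cone point.}
Choose a metric $h$ on $\Sigma$ with curvature at most $1$ and injectivity radius at least $\pi$. Then $(\Sigma,h)$ is CAT$(1)$. Take $V$ as above, with $c\ge1$. Since $1<e^c/2<e^c$, we can extend $e^r$ from $[c,c+1)$ to a smooth function $f$ on $[c-2,c+1)$ that equals $\sinh(r-c+2)$ near $c-2$ and has $f''>0$ for $r>c-2$. Attach the cone $dr^2+f(r)^2h$ to $V$, and call the result $X$. From now on we measure $r$ from the tip.

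As $f'>1$ and $f''>0$ away from the tip, the cone has negative curvature there. Near the tip it is CAT$(-1)$, by Berestovskii's theorem \cite[II.3.14]{Br-Ha}. After rescaling, the compact space $X$ is locally CAT$(-1)$, and its universal cover $\widetilde X$ is CAT$(-1)$ \cite[II.4.1]{Br-Ha}.

Put $dt=dr/f$. A punctured neighborhood of the tip becomes $(-\infty,1]\times\Sigma$, with metric $e^{2\lambda(t)}(dt^2+h)$ and $\lambda'>0$. Here $\Hess t=\lambda'(h-dt^2)$, so $t$ is MPSH.

\medskip
{\bf Step 2. A bounded MPSH function.}
Fix $o\in\widetilde X$, and put $w=\cosh d(o,\cdot)$ and $\phi=-w^{-1/2}$. By CAT$(-1)$ comparison, $w''\ge w$ along unit speed geodesics. For a conformal harmonic map $u$ into the smooth part of $\widetilde X$, this gives $\Delta(w\circ u)\ge2(w\circ u)|u_\xi|^2$ in the sense of distributions. Also $|\nabla(w\circ u)|\le(w\circ u)|u_\xi|$. Hence
\begin{equation}\label{strict}
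\Delta(\phi\circ u)\ge\tfrac14\,|\phi\circ u|\,|u_\xi|^2 .
\end{equation}

Let $\chi(t)$ be a cutoff equal to $1$ for $t\le0$ and to $0$ near $t=1$. Near each cone point $p$ of $\widetilde X$, add to $\phi$ the function
\[
\eps\,|\phi(p)|\,\chi(t)\,(1+2t/R).
\]
For $t\le0$ this term is MPSH. On $0\le t\le1$ its $C^2$ norm is at most $C\eps|\phi(p)|$, for all $R\ge2$. Since $\log|\phi|$ is Lipschitz, we can fix $\eps>0$, independent of $p$ and $R$, such that the Laplacian of the sum along $u$ is at least half the right side of \eqref{strict}. For the same reason we can then fix $R$, independent of $p$, such that $|\phi-\phi(p)|<\eps|\phi(p)|/3$ for $t\le-R/4$.

Lemma~\ref{Trunc} now gives a bounded function $\psi$ on $\widetilde X$ that is MPSH on the smooth part and constant on each neighborhood $\{t\le-R\}$ of a cone point. Outside the neighborhoods $\{t\le-R/4\}$ it satisfies
\begin{equation}\label{strict2}
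\Delta(\psi\circ u)\ge\tfrac18\,|\phi\circ u|\,|u_\xi|^2 .
\end{equation}

\medskip
{\bf Step 3. Insertion of $W$.}
Choose $r_*>0$ with $\{r\le r_*\}\subset\{t<-R\}$. Near $\Sigma$, write the metric of $W$ as $dr^2+h_r$ for $r\le0$. Strict convexity means that $\partial_rh_r>0$. Scale $W$ down so that $h_0<f(r_*)^2h$. We can then continue $h_r$ smoothly over $[0,r_*]$, with $\partial_rh_r>0$ and with $h_r=f(r)^2h$ near $r_*$. It suffices to choose a positive definite derivative having the prescribed germs at both ends and integral $f(r_*)^2h-h_0$.

Replace $\{r\le r_*\}\subset X$ by $W$ together with this collar. The result is a closed Riemannian manifold $M$. Collapsing $W$ to a point gives a map $M\to X$. Let $\widehat M$ be the pullback of $\widetilde X$ under this map. The function $\psi$ extends by constants to a bounded MPSH function on $\widehat M$.

Let $u$ be an entire curve in $M$, and lift it to $\widehat M$. Then $\psi\circ u$ is constant. By \eqref{strict2}, $du=0$ wherever $u$ lies outside the copies of $W'=W\cup\{t\le-R/4\}$, the collar being included in $W'$. Since $u$ is not constant, it lies in a single copy of $W'$.

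The function $\max(r,0)$, extended by zero over $W$, is convex on $W'$. So it is constant along $u$. A positive constant is impossible, because the level sets of $r$ are strictly convex. The constant zero is impossible, because $W$ has no entire curve. By Lemma~\ref{Brody}, $M$ is Kobayashi hyperbolic. A final rescaling restores the metric of $W$.

\medskip
{\bf Step 4. The retraction.}
Fix a cone point $p\in\widetilde X$ and the corresponding copy of $W$ in $\widehat M$. The initial direction of the geodesic from $p$ defines a continuous map $\widetilde X\setminus\{p\}\to\Sigma$, which near $p$ is the projection to $\Sigma$. Compose it with $\widehat M\to\widetilde X$ and extend by the identity of $W$. This is the required retraction. If $W$ is contractible, then $M\to X$ is a homotopy equivalence, so $\widehat M$ is contractible.
\end{proof}

\section{Hyperbolic manifolds without nonpositive curvature}

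The manifolds of Theorem~\ref{Thick} have connected boundary, since their handles have index at most $2\le n-2$. It remains to choose the complex $K$.

\subsection{Failure of the Cartan--Hadamard theorem}

\begin{thm}\label{Exotic}
There is a closed Kobayashi hyperbolic Riemannian $4$-manifold whose universal cover is not simply connected at infinity, and hence is not homeomorphic to $\R^4$. This cover carries no strictly MPSH function of class $C^2$.
\end{thm}

Our complex is a relative of E.~C.~Zeeman's dunce hat \cite{Ze}, the spine of Mazur's contractible $4$-manifold.

\begin{lemma}\label{Hexagons}
There is a contractible triangle complex that passes the strict weight test.
\end{lemma}

\begin{proof}
Let $G$ be a connected cubic bipartite graph of girth $8$, for instance the Tutte--Coxeter graph. By K\"onig's theorem its edges can be properly colored with three colors. Let $a_i$, $i\in I$, be the vertices of one class. From $a_i$ follow the edges of colors $1,2,3$ in this order, and call the final vertex $b_i$. This labels the other class bijectively. The path just described has the form
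\begin{equation}\label{path}
a_i,\quad b_{\beta(i)},\quad a_{\alpha(i)},\quad b_i
\end{equation}
for permutations $\alpha,\beta$ of $I$. These paths partition the edges of $G$.

Form a graph with vertices $o$ and $p_i$, $i\in I$, and with two edges from $o$ to $p_i$, again named $a_i$ and $b_i$. For each $i$, attach a hexagon along the closed path
\[
a_{\alpha(i)}\,a_{\alpha(i)}^{-1}\;b_{\beta(i)}\,b_{\beta(i)}^{-1}\;a_i\,b_i^{-1}.
\]
This path is homotopic to $a_ib_i^{-1}$. The resulting complex $K_0$ is therefore homotopy equivalent to a wedge of discs, and so is contractible. Every edge is traversed three times by the attaching paths.

Each hexagon has three corners at $o$, which we give weight $1/4$. It has two corners at which its boundary turns back, which we give weight $2$. The remaining corner, between $a_i$ and $b_i$ at $p_i$, gets weight $-1$. The total is $15/4$.

The three corners at $o$ of the $i$-th hexagon are the three edges of \eqref{path}. So the link of $o$ is $G$, and its reduced closed paths have weight at least $8/4=2$.

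The link of $p_i$ consists of two loops of weight $2$ joined by an edge of weight $-1$. A reduced closed path that avoids this edge has weight at least $2$. One that crosses it $2m>0$ times must run around a loop after each crossing, so its weight is at least $4m-2m\ge2$.

Let $K$ be the barycentric subdivision of $K_0$. It is a triangle complex whose three types of vertices are the old vertices, the edge midpoints and the hexagon centers. For a triangle lying in an old corner of weight $w$, assign at these three vertices the weights
\[
\frac w2,\qquad\frac12,\qquad\frac12-\frac w2-\frac1{48}.
\]
Their sum is $47/48$. At the old vertices the weights of closed paths are unchanged. The link of a midpoint is the complete bipartite graph $K_{2,3}$, of girth $4$. The link of a center is a circle of weight $6-15/4-1/4=2$. Thus $K$ passes the strict weight test.
\end{proof}

\begin{remark}
The complex $K_0$ is contractible and has no free edge, yet it admits no reduced spherical diagram. Indeed, such a diagram with $m$ hexagons would have $2m+2$ vertices, whereas the weights allow at most $15m/8$. This conflicts with the characterization of diagrammatic reducibility by collapsibility in \cite{Co-Tr}, as quoted in \cite[Proposition 5.3]{Ga-Wi}. That statement cannot hold for attaching paths that backtrack, as ours do. Our proofs use only the explicit verification above.
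\end{remark}

\begin{proof}[Proof of Theorem~\ref{Exotic}]
Lemma~\ref{Hexagons} and Theorem~\ref{Thick} give a compact contractible $4$-manifold $W$ without entire curves, whose boundary $\Sigma$ is strictly convex and not simply connected. Let $M$ and $\widehat M$ be given by Theorem~\ref{Close}. Since $\widehat M$ is contractible, it is the universal cover of $M$.

The manifold $\widehat M$ is exhausted by compact submanifolds $B$ with connected boundary that contain $W$ in their interior. As $\partial B$ is homologous to $\Sigma$ in $B\setminus\operatorname{int}W$, the retraction maps $\partial B$ to $\Sigma$ with degree one. This map is therefore surjective on fundamental groups. Hence there are loops arbitrarily far from $W$ that are not contractible in $\widehat M\setminus W$, and $\widehat M$ is not simply connected at infinity.

Suppose that $W$ carries a strictly MPSH function. Add a convex function supported near $\Sigma$ so that the gradient of the sum points outward, and perturb the sum to a smooth, strictly MPSH Morse function. Its critical points have index at most one. Then $W$ is built from handles of index $0$ and $1$. Being contractible, it is a ball, which contradicts $\pi_1\Sigma\ne1$.
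\end{proof}

\subsection{Examples in every dimension at least four}

\begin{thm}\label{NoNPC}
For every $n\ge4$ there is a closed Kobayashi hyperbolic Riemannian $n$-manifold $M$ such that $\pi_1M$ does not embed in the fundamental group of any complete Riemannian manifold of nonpositive sectional curvature, of any dimension. In particular, $M$ is not homotopy equivalent to such a manifold.
\end{thm}

The obstruction is the fixed point criterion of M.-T.~Wang \cite{Wa} and of H.~Izeki and S.~Nayatani \cite{Iz-Na}, whose short proof we recall. For links we use a graph of R.~Wenger \cite{We}.

\begin{proof}
{\bf Step 1. The complex.}
Let $p=11$. Let $L$ be the incidence graph between the points of $\F_p^3$ and the affine lines with directions $(1,t,t^2)$, $t\in\F_p$. It is $p$-regular. Any three of these directions are independent, so $L$ is connected and has girth at least $8$.

On functions on the points, the square of the normalized adjacency operator is the average over incident lines. Its eigenvalue on the character indexed by $c\ne0$ is
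\[
p^{-1}\,\#\{t:c_1+c_2t+c_3t^2=0\}\le2/p .
\]
The first positive eigenvalue of the normalized Laplacian of $L$ therefore satisfies $\lambda_1\ge1-\sqrt{2/11}>1/2$.

For an edge $e$ of $L$, let $s(e)$ be the first coordinate of its point and $t(e)$ the parameter of its line. Among the edges with a given point, $s$ is constant and $t$ takes each value once. Among the edges with a given line the roles are reversed.

Take one triangle for each triple $(e_1,e_2,e_3)$ of edges with $t(e_i)=s(e_{i+1})$, indices modulo $3$. Identify the $i$-th sides of two triangles when they have the same point of $e_{i-1}$, the same line of $e_i$, and the same edge $e_{i+1}$. Each side then lies in exactly $p$ triangles.

Crossing sides of types $i$ and $i+1$ preserves the point of $e_{i-1}$ and the line of $e_{i+1}$. With these fixed, the triangle is determined by $e_i$, which is arbitrary. Two such triangles share their $i$-th side when their edges $e_i$ have the same line, and their $(i+1)$-th side when these edges have the same point. Thus every link is isomorphic to $L$.

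Let $K$ be a connected component, and put $\Gamma=\pi_1K$. The constant weight $1/4$ shows that $K$ passes the strict weight test. With equilateral Euclidean triangles, $K$ is locally CAT$(0)$, hence aspherical. If $K$ has $m$ triangles, its Euler characteristic is $m(1-3/p+3/p^4)>1$. So $\Gamma\ne1$.

\medskip
{\bf Step 2. The fixed point property.}
Let $\Gamma$ act isometrically on a complete simply connected manifold $Y$ of nonpositive curvature. The equivariant maps $f$ from the vertices of $\widetilde K$ to $Y$ form a complete manifold, a finite product of copies of $Y$. Let $E(f)$ be the sum, over the edges of $K$, of the squared distances between the images of their endpoints.

For adjacent vertices $v,w$ put $X_{vw}=\exp_{f(v)}^{-1}f(w)$. The component of $\nabla E$ at $v$ is $-2\sum_wX_{vw}$. The Poincar\'e inequality on $L_v$, which has $2p^3$ vertices, reads
\[
\sum_{ww'\in L_v}|X_{vw}-X_{vw'}|^2\ge p\lambda_1\Bigl(\sum_w|X_{vw}|^2-\frac1{2p^3}\Bigl|\sum_wX_{vw}\Bigr|^2\Bigr).
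\]
By nonpositive curvature, $|X_{vw}-X_{vw'}|\le d(f(w),f(w'))$. Summing over the vertices of $K$ gives
\[
pE\ge p\lambda_1\Bigl(2E-\frac{|\nabla E|^2}{8p^3}\Bigr).
\]
Since $\lambda_1>1/2$, we get $|\nabla E|^2\ge cE$ with $c>0$. If $E$ never vanished, $\sqrt E$ would be a positive smooth function on a complete manifold with gradient bounded away from zero. This is impossible, as one sees by following the downward gradient at unit speed. So $E(f)=0$ for some $f$. This map is constant, and its value is fixed by $\Gamma$.

\medskip
{\bf Step 3. The manifold.}
Let $W$ be the $n$-dimensional thickening of $K$ from Theorem~\ref{Thick}. For $n\ge6$ the dual handles have index at least $4$, so $\pi_1(\partial W)=\Gamma$. By a theorem of B.~Hu \cite{Hu}, the fundamental group of a finite nonpositively curved polyhedron has trivial Whitehead group. Hence Theorem~\ref{Close} applies, and its retraction shows that $\Gamma$ embeds in $\pi_1M$. Deck transformations act freely, so by Step~2 the group $\Gamma$ does not embed in the fundamental group of a complete nonpositively curved manifold.
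\end{proof}

\subsection{Sharpness of the dimension}

\begin{cor}\label{Sharp}
Let $n\ge2$. Every closed Kobayashi hyperbolic Riemannian $n$-manifold admits a metric of negative curvature if and only if $n\le3$.
\end{cor}

\begin{proof}
For $n\ge4$ apply Theorem~\ref{NoNPC}. The case $n\le3$ follows from classical results. A closed Riemannian manifold that is not aspherical contains a branched minimal sphere \cite{Sa-Uh1}. One whose fundamental group contains $\mathbb Z^2$ contains a branched minimal torus \cite{Sa-Uh2,Sc-Ya}. Both give entire curves. A closed aspherical manifold of dimension $2$ or $3$ with no $\mathbb Z^2$ in its fundamental group has a metric of curvature $-1$, by uniformization or by Perelman's geometrization theorem.
\end{proof}

Our proof of Theorem~\ref{Exotic} uses that a $2$-complex has codimension two in a $4$-manifold. We do not know whether the universal cover of a closed Kobayashi hyperbolic manifold can differ from $\R^n$ when $n\ge5$.

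\end{document}
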